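# Phase boundary of the one-dimensional coagulation-production process near its solvable line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $1d$ coagulation-production process $2A\to A$, $A\emptyset A\to 3A$ is inactive when its hopping and coagulation rates are equal, and simulations indicate a transition for faster hopping. Here I prove that an active phase exists if and only if hopping is faster than coagulation. Near the solvable line, the critical line is asymptotically equal to that of a biased voter model with deaths. The critical production rate therefore diverges with exponent 2, while the pair approximation gives 1. Outside a critical window of vanishing relative width, the densities of the two models agree uniformly in time. On the inactive side of this window the density obeys the coagulation law $(2\pi dt)^{-1/2}$, amplitude included.

---

Most continuous transitions into an absorbing state belong to the directed percolation (DP) class [1]. Binary spreading processes, in which solitary particles diffuse and all reactions need two particles, have resisted classification [2]. For the pair contact process with diffusion, large simulations have been read both for DP [3] and against it [4]. Such systems are often pictured as a DP process coupled to a gas of solitary walkers [5].

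Henkel and Hinrichsen [6] solved the coagulation-production process for equal hopping and coagulation rates and found no transition. For faster hopping, Ódor [7] found one by cluster approximations and simulations, with $\beta\simeq0.57$. I know of no proof that this active phase exists.

The closest rigorous work is that of Sturm and Swart [8], on the variant $AA\emptyset\to3A$ with equal rates. They proved that this variant does have a transition. They also bounded its density above and below by multiples of $t^{-1/2}$, for production rates up to about a fifth of the numerical critical value.

In this paper I consider the symmetric process of [6,7] on $\mathbb Z$, with positive rates:

$$A\emptyset A\xrightarrow{f}AAA,\qquad AA\xrightarrow{c/2}A\emptyset,\qquad AA\xrightarrow{c/2}\emptyset A,\qquad A\emptyset\overset{d}{\leftrightarrow}\emptyset A. \tag{1}$$

Let $\rho(t)$ be the density when the lattice is initially full. The process is *active* if $\rho(\infty)>0$. Time is measured so that $d=1$, and

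$$z=c/2d,\qquad q=1-z,\qquad \kappa=\epsilon^2=4/f .$$

The solvable line is $q=0$. The process will be seen to be monotone in $q$, so it has a threshold $q_c(f)$.

The comparison model is the contact-voter (CV) process $\zeta$, which is believed to be in the DP class [9]. An empty site is filled at rate 1 per occupied neighbour. An occupied site is emptied at rate $z$ per empty neighbour, and also spontaneously at rate $\kappa$. Let $\theta(t)$ be its density from a full lattice, and $q^*(f)$ its threshold.

Durrett, Liggett and Zhang [10] proved that for unit death rate and voting rate tending to infinity, the critical birth rate divided by the square root of the voting rate has lower limit at least $1/\sqrt2$ and finite upper limit. Here these rates are $q/\kappa$ and $z/\kappa$, so

$$\sqrt2\le\liminf_{f\to\infty}\sqrt f\,q^*\le\limsup_{f\to\infty}\sqrt f\,q^*<\infty. \tag{2}$$

I shall prove the following.

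**(I)** If $fq<2z$, and in particular for every $f$ when $d\le c/2$, then

$$\rho(t)\sim(2\pi dt)^{-1/2}\qquad(t\to\infty). \tag{3}$$

If $d>c/2$, the process is active for all sufficiently large $f$.

**(II)** The critical line satisfies

$$\lim_{f\to\infty}\,q_c(f)/q^*(f)=1. \tag{4}$$

In particular (2) holds for $q_c$.

**(III)** Fix $s>0$, $s\ne1$, and put $q=sq^*(f)$. Then

$$\lim_{f\to\infty}\ \sup_{t\ge0}\,|\rho(t)-\theta(t)|=0. \tag{5}$$

If $s<1$ and $f$ is large enough, (3) holds for every $q\le sq^*(f)$.

The proof rests on an approximate duality between the two models and on an exact subtraction of the solitary particles.

I begin with monotonicity. For $q\ge0$ the configuration $\eta(t)$ can be generated by Poisson clocks for coalescing jumps (rate $z$ per directed bond), exchanges (rate $q$ per bond) and production. Each move preserves inclusion. The process is therefore attractive, and from the full lattice its law decreases stochastically in time. Lowering $q$, even below zero, only adds removals and gives a stochastically smaller process.

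Next come the empty-interval equations [6,11]. Write 1 and 0 for occupied and empty sites. Let $u_n$ be the probability that $n$ consecutive sites are not all empty, so $u_0=0$ and $u_1=\rho$. Put

$$G_m=P(10^m1),\qquad Q_m=P(110^m),\qquad J=P(10).$$

Then

$$\dot u_{m+1}=-2G_m+2qQ_m+\delta_{m0}\,fG_1\qquad(m\ge0). \tag{6}$$

For $m=0$ this says $\dot\rho=fG_1-2zG_0$. For $m\ge1$, production cannot act in an empty interval of $m+1$ sites. At either end the interval is entered at rate $P(10^{m+1})$ and vacated at rate $P(010^m)+zQ_m=P(10^m)-qQ_m$, which gives (6). For $q\ge0$ all $\dot u_n\le0$, so

$$fG_1\le2zG_0,\qquad qQ_1\le G_1. \tag{7}$$

These equations give a criterion for the decay law:

$$q\ge0\ \text{ and }\ \int_0^\infty G_0\,dt<\infty\quad\Longrightarrow\quad(3). \tag{8}$$

Indeed $G_{n-1}=2u_n-u_{n-1}-u_{n+1}$, so (6) is a heat equation with source $S_n=2qQ_{n-1}+\delta_{n1}fG_1$. Let $k_t(n)$ be the transition probability from 1 to $n$ of a walk that jumps at rate 2 in each direction and is killed at 0. Then

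$$\rho(t)=\sum_nk_t(n)+\int_0^t\sum_nk_{t-t'}(n)S_n(t')\,dt'. \tag{9}$$

By reflection, $\sum_nk_t(n)\sim(2\pi t)^{-1/2}$, while $k_t(n)=o(t^{-1/2})$ for each fixed $n$.

By (7), $|S_n|\le Cg$, where $g=G_0$ is decreasing and integrable. Also $S_n\to0$ as $n\to\infty$, because $Q_m\le1/m$. Dominated convergence shows that the range $t'\le t/2$ contributes $o(t^{-1/2})$ to (9). The remaining range contributes at most $Cg(t/2)\sqrt t$, which is $o(t^{-1/2})$ since $g(t)=o(1/t)$. This proves (8).

For $q\ge0$, Eq. (6) also gives

$$\frac{d}{dt}\Big(u_1+\frac f2u_2\Big)=fqQ_1-2zG_0\le-(2z-fq)\,G_0 .$$

Thus $fq<2z$ implies (3). For $q<0$, domination by the $q=0$ process bounds $G_0$ and $G_0+G_1$ by their values at $q=0$. The argument after (9) then applies with $g$ equal to the pair density at $q=0$. This proves the first part of (I).

With Ódor's parameters $c=p(1-d)$, $f=(1-p)(1-d)$, the curve $fq=2z$ is $d=p(1-p)/(2-3p-p^2)$. His pair approximation for the phase boundary is therefore a rigorous bound.

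From now on $\epsilon\to0$ along a sequence with $q/\epsilon\to\lambda\in(0,\infty)$. Constants $C$ depend only on $\lambda$. Constants $C'$ may also depend on fixed lengths in units of $1/\epsilon$ and fixed times in units of $1/\epsilon^2$. Lengths are rounded to integers where needed.

In this regime domain walls are rare. By (6) and (7), $|\dot u_2|\le2G_1\le\epsilon^2$. Couple $\eta(t+h)\subset\eta(t)$ and cover $m+1$ sites by $m$ bonds. This gives $|\dot u_{m+1}|\le m\epsilon^2$, and hence $G_m\le qJ+m\epsilon^2/2$ for $m\ge1$. Since $J=\sum_{m=1}^MG_m+P(10^{M+1})$,

$$J\le MqJ+M^2\epsilon^2+1/M .$$

Taking $M=\epsilon^{-2/3}$, at all times

$$J\le C\epsilon^{2/3},\qquad G_1\le\epsilon^2/2. \tag{10}$$

I also need some standard facts about the CV process. It is generated by voting arrows (rate $z$ per directed bond), birth arrows (rate $q$) and death marks (rate $\kappa$). The process $\zeta^S(t)$ started from $S$ consists of the endpoints of open paths from $S$. It is additive in $S$, and open paths cannot change order without meeting. Raising $q$ turns voting arrows into birth arrows. The process is self-dual [12]:

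$$E\,z^{|\zeta^S(t)\cap B|}=E\,z^{|S\cap\zeta^B(t)|}. \tag{11}$$

In both $\eta$ and $\zeta$, the rightmost particle is dominated by a walk that steps right at rate 1 and left at rate $z$. I call this, together with its mirror image, the *walk bound*.

Write $B^0(t)=\zeta^{\{0\}}(t)$. By (11), $q\theta(t)=E[1-z^{|B^0(t)|}]$. Without deaths $B^0$ would be an interval, whose ends perform the above walk until its length $\ell$ vanishes at a time $\sigma$. Since $z^\ell$ is a martingale, $P(\sigma=\infty)=q$. Conditioning on $\sigma<\infty$ reverses the drift, so

$$P(B^0(t)\neq\emptyset)\le P(\sigma>t)\le q+Ct^{-1/2}. \tag{12}$$

Integrate $\frac d{dt}E\ell=2qP(\sigma>t)$ and $\frac d{dt}E\ell^2\le4qE\ell+4P(\sigma>t)$. For $t\le T/\epsilon^2$ and $T\ge1$ this gives

$$E|B^0(t)|\le CT,\qquad E|B^0(t)|^2\le CT^2/\epsilon. \tag{13}$$

Let $|\partial B|$ be the number of domain walls of $B$. On the same time range,

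$$P(B^0\text{ leaves }[-x,x]\text{ by time }t)\le\frac{C'}{\epsilon x^2},\qquad\int_0^tE|\partial B^0|\,dt'\le\frac{C'}{\epsilon}. \tag{14}$$

The first bound is Doob's inequality for the ends stopped at $\sigma$, with $E\min(t,\sigma)\le C'/\epsilon$. The second follows from $\frac d{dt}E|B^0|=qE|\partial B^0|-\kappa E|B^0|$.

Now I turn to the approximate duality. Let $\hat\eta_x=\max(\eta_x,\eta_{x+1})$ mark the bonds that touch a particle. *Production does not change $\hat\eta$.* Let $h_x=\eta_{x-1}(1-\eta_x)\eta_{x+1}$ mark the single holes. For a finite set $B$ put

$$n=|\hat\eta\cap B|,\quad Y=\sum_xB_x(h_x+h_{x+1}),\quad F=z^n,\quad D(\eta,B)=F\Big(1+\frac qfY\Big).$$

The last factor is a corrector of the kind usual in averaging over fast variables. Since $Y\le n$ and $qnz^n\le1$, we have $0\le D-F\le1/f$.

Let $\mathcal L$ be the generator of (1), acting on $\eta$, and $\mathcal V$ the CV generator, acting on $B$. Put $w_x=|\eta_x-\eta_{x+1}|$, $b_y=|B_y-B_{y+1}|$ and $\langle a,a'\rangle=\sum_{|x-y|\le5}a_xa'_y$. The key estimate is

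$$|(\mathcal L-\mathcal V)D|\le C\big\{\epsilon^2\langle w,b\rangle+\epsilon^2\langle h,B\rangle+\epsilon^3\langle w,B\rangle+\epsilon^4\langle\eta,B\rangle\big\}. \tag{15}$$

To prove it, first note that

$$\mathcal VF/F=q\sum_x(\hat\eta_x-\hat\eta_{x+1})(B_x-B_{x+1})+\kappa qn/z .$$

A particle moving from $x$ to $x+1$ changes $\hat\eta$ only for the following patterns on $x-1,\dots,x+2$:

- $011*$: bond $x-1$ is lost, at rate $z$;
- $0101$: bond $x-1$ is lost, at rate 1;
- $1100$: bond $x+1$ is gained, at rate 1;
- $0100$: both changes occur together, at rate 1.

The contribution of this move to $\mathcal LF/F$ is therefore

$$q(1-\eta_{x-1})\eta_xB_{x-1}-q\hat\eta_x(1-\hat\eta_{x+1})B_{x+1}+\frac{q^2}z(1-\eta_{x-1})\eta_x(1-\eta_{x+1})B_{x-1}\big[1-(1-\eta_{x+2})B_{x+1}\big].$$

Use $(1-\eta_{x-1})\eta_x=\hat\eta_{x-1}(1-\hat\eta_{x-2})+h_{x-1}$, sum over $x$, and add the mirror image. The gradient term of $\mathcal VF/F$ is reproduced exactly, so

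$$(\mathcal L-\mathcal V)F=F\,[\,qY-\kappa qn/z+R\,]. \tag{16}$$

Here $R$ collects the $q^2/z$ terms. Each of them needs a wall of $\eta$ next to a wall of $B$, or else a hole next to a point of $B$. Hence $0\le R\le C\epsilon^2(\langle w,b\rangle+\langle h,B\rangle)$.

Production contributes $-fY$ to $\mathcal LY$. Hopping and coagulation, applied to $h_x+h_{x+1}$, give $4z$ if $[x-2,x+3]$ is full, zero if it is empty, and a bounded amount otherwise. Thus

$$(\mathcal L-\mathcal V)Y=-fY+4zn+O\big(\langle w,B\rangle+\langle h,B\rangle\big). \tag{17}$$

Each move changes $F$ by at most $CqF$, and production does not change it. The product rule therefore gives

$$(\mathcal L-\mathcal V)D=\Big(1+\frac qfY\Big)(\mathcal L-\mathcal V)F+\frac qfF(\mathcal L-\mathcal V)Y+O\big(\epsilon^4\langle\eta,B\rangle\big).$$

Insert (16) and (17). The terms $\pm qFY$ cancel. *Because $\kappa=4/f$*, the leading terms in $n$ combine to $\kappa qFn(z-1/z)=O(\epsilon^4n)$. Finally, $qFY/f\le1/f$ multiplies the bracket in (16), and the product is within (15). This proves (15).

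For independent $\eta(t)$ and $B(t)=\zeta^B(t)$ we have

$$ED(\eta(t),B)-ED(\eta(0),B(t))=\int_0^tE(\mathcal L-\mathcal V)D(\eta(t'),B(t-t'))\,dt'. \tag{18}$$

I use this twice. First take a full lattice and $B=\{0\}$. The left side is $q[\theta(t)-u_2(t)+O(\epsilon^2)]$. By (10) and (13)–(15), the right side is at most $C'\epsilon^{5/3}$ in modulus. Since $u_2=\rho+J$,

$$|\rho(t)-\theta(t)|\le C'\epsilon^{2/3}\qquad(t\le T/\epsilon^2). \tag{19}$$

Second, for $\eta(0)\subset[-L/\epsilon,L/\epsilon]$, any finite $B$ and $t\le T/\epsilon^2$,

$$\big|E\,z^{|\hat\eta(t)\cap B|}-E\,z^{|\zeta^{\hat\eta(0)}(t)\cap B|}\big|\le C'\epsilon^{1/3}. \tag{20}$$

To see this, note that the expected width $W(t)$ of $\eta$ is at most $C'/\epsilon$ by the walk bound. Summed over translations, (6) holds for expected numbers of patterns, with $Q_m$ averaged over both orientations. Let $\mathcal N$ be the expected number of runs of particles. Then $Q_m\le\mathcal N$ for $m\ge1$, and

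$$\int_0^tG_m\le\frac{W(0)+m}2+q\int_0^t\mathcal N,\qquad\mathcal N\le1+\sum_{m=1}^MG_m+\frac WM .$$

The choice $M=\lfloor1/(2q)\rfloor$ gives $\int_0^t\mathcal N\le C'\epsilon^{-2}$. The case $m=0$ of (6) gives $f\int_0^tG_1\le W(t)+2\int_0^tW$, so $\int_0^tG_1\le C'/\epsilon$. The last three terms of (15) thus contribute at most $C'\epsilon$ to (18).

For the first term, follow the voter lineages of $y$ and $y+1$ backwards for a time $t_0=\epsilon^{-2/3}$. Except with probability $C(t_0^{-1/2}+\epsilon t_0)\le C\epsilon^{1/3}$, they merge and meet no birth arrow or death mark. Hence $Eb_y\le C\epsilon^{1/3}$ after time $t_0$. The first term contributes at most $C'\epsilon^2(\epsilon^{1/3}\epsilon^{-2}+t_0/\epsilon)\le C'\epsilon^{1/3}$. Together with (11) this proves (20).

Estimates (19) and (20) concern finite rescaled times. To reach infinite times I need criteria for the two CV phases that are uniform in $\epsilon$. These come from Durrett's edge-speed method [13], applied along subsequences. I claim no novelty for this step.

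Let $r(t)$ be the right edge of $\zeta^{(-\infty,0]}(t)$. For integers $i<j$, restart the process at time $i/\epsilon^2$ from the half-line ending at $r(i/\epsilon^2)$. Let $X_{ij}$ be $\epsilon$ times the displacement of its edge by time $j/\epsilon^2$. Then $X_{0j}\le X_{0i}+X_{ij}$. For each $k$ the variables $X_{0k},X_{k,2k},\dots$ are i.i.d., and the law of $(X_{i,i+k})_{k\ge1}$ does not depend on $i$.

Each $X_{0j}$ has exponential tails, uniformly in $\epsilon$. The upper tail follows from the walk bound. For the lower tail, trace back the voter lineages of the points $-3/\epsilon,-6/\epsilon,\dots$. Each stays within distance $1/\epsilon$ and avoids death marks with probability bounded below, independently of the others. When it does, its point is occupied.

Pass to a subsequence along which the array converges in law, and along which $\theta(j/\epsilon^2)\to\bar\theta_j$ for every $j$. Put $\bar\theta=\lim_j\bar\theta_j$. The limiting array inherits the properties just listed, which are the hypotheses of Liggett's subadditive ergodic theorem [14, Thm. VI.2.6]. For that array,

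$$X_{0j}/j\to v:=\inf_jEX_{0j}/j\in[-\infty,\lambda]\quad\text{a.s.}$$

Two sequences with the same $\epsilon$ and with $\lambda<\lambda'$ satisfy

$$v'\ge v+\lambda'-\lambda. \tag{21}$$

To check this, raise $q$ by $\delta$. While the two edges coincide, they separate at rate at least $\delta$. By additivity, an extra particle at a site $x$ beyond the edge raises the expected later edge at least as much as adding $x$ to $(-\infty,x-1]$ does. By translation invariance that amount is 1. So $Er(t)$ rises by at least $1-e^{-\delta t}$. Subdividing $\delta$ improves this to $\delta t$, which gives (21).

**Suppose first that $v<0$.** I show that for small $\epsilon$ the CV process is inactive and (8) applies, and that (5) holds along the subsequence.

Some $X_{0k}$ has negative mean, so $P(X_{0j}\ge0)$ decays exponentially along multiples of $k$. Since $\theta(t)\le2P(r(t)\ge0)$, the $\bar\theta_j$ decay exponentially. With (19) and monotonicity in time, this gives (5).

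The inequality $1-z^n\ge qn/(1+qn)$, Cauchy–Schwarz and (13) give, at $t=T/\epsilon^2$,

$$(E|B^0(t)|)^2\le\theta(t)\,E\big[|B^0(t)|+q|B^0(t)|^2\big]\le CT^2\theta(t).$$

Fix an integer $T$ such that $E|B^0(t)|\le1/8$ for small $\epsilon$. By additivity $\theta(kt)\le E|B^0(kt)|\le8^{-k}$, so $\theta(\infty)=0$.

This contraction does not pass directly to $\eta$, whose solitary particles never die. They have to be subtracted. Let $M=K/\epsilon$, and let $\tau$ be the smaller of $t$ and the time at which $B^0$ leaves $[-M/3,M/3]$. By (14), $E|B^0(\tau)|\le1/8+C'/K$, with $C'$ independent of $K$. Fix $K$ so that this is at most $1/4$. Define

$$\Phi(\eta)=E\int_0^\tau[1-D(\eta,B^0(t'))]\,dt'.$$

Dynkin's formula for $B^0$ gives

$$\mathcal L\Phi=E[1-D(\eta,B^0(\tau))]-[1-D(\eta,\{0\})]-E\int_0^\tau(\mathcal L-\mathcal V)D\,dt'. \tag{22}$$

The first bracket is at most $q|\hat\eta\cap B^0(\tau)|$, and the second is at least $q\eta_0\eta_1$. The function $\mathcal L\Phi$ depends only on $\eta$ in $\Lambda=[-M/2,M/2]$, and vanishes when $\Lambda$ is empty.

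Let $\mu$ be the law of the process from the full lattice, integrated over the times $[0,t_1]$. Below, $O(1)$ means bounded in $t_1$ at fixed $\epsilon$. Since $\Phi$ is bounded, $\mu(\mathcal L\Phi)=O(1)$.

Call a particle *isolated* if no other lies within distance $M$. An isolated particle in $\Lambda$ is alone there, and by translation invariance its position is uniformly distributed. The contribution of such configurations to $\mu(\mathcal L\Phi)$ is therefore a multiple of

$$\sum_y\mathcal L\Phi(\{y\})=\sum_y\big[\Phi(\{y+1\})+\Phi(\{y-1\})-2\Phi(\{y\})\big]=0 .$$

Thus $\mu^*(\mathcal L\Phi)=O(1)$, where $\mu^*$ is $\mu$ restricted to configurations with no isolated particle in $\Lambda$.

Put $\mathcal G=\mu(11)$, and let $\mathcal J$ be the $\mu$-weight of a pattern $10$ whose particle is not isolated. Inside $\Lambda$,

$$\mu^*(\eta_x\eta_{x+1})=\mathcal G,\quad\mu^*(w_x)\le2\mathcal J,\quad\mu^*(\eta_x)\le\mu^*(\hat\eta_x)\le\mathcal G+2\mathcal J,\quad\mu^*(h_x)\le2\mathcal G/f .$$

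By (7), $q\mu(110)\le2\mathcal G/f$. Integrating (6) then gives $\mu(10^m1)\le2\mathcal G/f+1/2$ for $m\ge1$. Consequently

$$\mathcal J\le\mu(110)+2\sum_{m=1}^M\mu(10^m1)\le C'\epsilon\,\mathcal G+M. \tag{23}$$

Now integrate (22) against $\mu^*$ and use (13)–(15):

$$q\mathcal G\le\frac q4(\mathcal G+2\mathcal J)+C'\epsilon\mathcal J+C'\epsilon^2\mathcal G+O(1)\le\Big(\frac q4+C'\epsilon^2\Big)\mathcal G+O(1).$$

For small $\epsilon$ this bounds $\mathcal G=\int_0^{t_1}G_0\,dt$ uniformly in $t_1$. Hence (8) applies.

**Suppose next that $v>0$.** I show that both processes are active for small $\epsilon$, and that (5) holds along the subsequence.

The first step is $\bar\theta>0$. In the limit $\inf_jX_{0j}>-\infty$ a.s., so there is a $K$ such that, for each $j$ and small $\epsilon$, $P(\min_{i\le j}X_{0i}\le-K)\le1/8$. If $\epsilon r$ falls to $-K-C_0$, the walk bound keeps it below $-K$ until the next integer rescaled time with probability at least $1/2$, for a suitable constant $C_0$. Such a fall therefore occurs by time $j/\epsilon^2$ with probability at most $1/4$.

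Let $I=[-(K+C_0)/\epsilon,(K+C_0)/\epsilon]$. Because paths cannot cross without meeting, $\zeta^I$ survives until the edges of the two half-line processes that enclose $I$ pass each other. So it survives to time $j/\epsilon^2$ with probability at least $1/2$. On the other hand, (12) and additivity give

$$P(B^0(t+\epsilon^{-2})\ne\emptyset)\le E\min(1,C\epsilon|B^0(t)|)\le Cq\theta(t).$$

Hence $1/2\le C|I|q\,\theta((j-1)/\epsilon^2)$, and $\bar\theta>0$.

The second step is concentration. Fix a small $\delta>0$. There are $N$ and $k$ such that, for each integer $T\ge k$ and small $\epsilon$, every finite set $S$ with $|S|\ge N/\epsilon$ satisfies

$$P\big(|S\cap\zeta^{\mathbb Z}(T/\epsilon^2)|\ge(1-\delta)\bar\theta|S|\big)\ge1-\delta. \tag{24}$$

Indeed, the event that a site is occupied differs from the event that it has an open backward path of duration $k/\epsilon^2$ with probability at most $\bar\theta_k-\bar\theta+o(1)$. This is small for large $k$. The extreme backward paths also obey the walk bound. So, up to another arbitrarily small error, the second event depends only on marks within a distance $K'/\epsilon$. Covariances beyond distance $2K'/\epsilon$ are therefore as small as desired, and Chebyshev's inequality gives (24) for $N\gg K'$.

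The third step is spreading. Let $I_j=[(2j-1)L/\epsilon,(2j+1)L/\epsilon]$, with $L$ large, and put $T=\lceil10L/v\rceil$ and $t=T/\epsilon^2$. Call a block *good* if it holds at least $N/\epsilon$ particles. Let $\eta(0)\subset I_0$ be good and $S=\hat\eta(0)$. By (11) and (24), after enlarging $N$,

$$P(\zeta^S(t)\ne\emptyset)\ge E\big[1-z^{|S\cap\zeta^{\mathbb Z}(t)|}\big]\ge1-2\delta .$$

Since $X_{0T}/T\to v$, with probability at least $1-2\delta$ there are two further open paths. One runs from the left of $S$ to the right of $I_1$, and the other from the right of $S$ to the left of $I_{-1}$. A surviving path from $S$ meets one of them by the time they first meet. Any open path ending in $I_{\pm1}$ meets one of them at or after their last meeting. On these events $\zeta^S(t)=\zeta^{\mathbb Z}(t)$ on $I_{\pm1}$.

Let $I'$ be the set of bonds inside $I_1$. By (24), $Z'=\epsilon|\zeta^S(t)\cap I'|$ is at least $(1-\delta)\bar\theta\epsilon|I'|$ with probability at least $1-5\delta$.

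To transfer this to $Z=\epsilon|\hat\eta(t)\cap I'|$, average (20) over random subsets $B\subset I'$ that contain each point independently with probability $\alpha$. This gives

$$Ee^{-\alpha\lambda Z}-Ee^{-\alpha\lambda Z'}\to0\qquad(0<\alpha<1),$$

uniformly in $\eta(0)$. Both variables are bounded, so they have the same subsequential limit laws. For small $\epsilon$ it follows that

$$P\big(|\hat\eta(t)\cap I'|\ge(1-2\delta)\bar\theta|I'|\big)\ge1-6\delta. \tag{25}$$

A particle touches two bonds, so for large $L$ the event in (25) makes $I_1$ good. The same holds for $I_{-1}$.

By the walk bound, with probability at least $1-\delta$ the process stays within $k_0$ blocks of $I_0$ up to time $t$. Here $k_0$ depends only on $\lambda$ and $v$, and not on $\delta$. By attractiveness, particles initially outside $I_0$ can only help. A good block thus makes both neighbours good with probability at least $1-13\delta$, through an event determined by the clocks in a bounded number of blocks.

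By the comparison theorem of [15, Sec. 4], the good blocks dominate an oriented percolation with that density and a fixed range of dependence. The Peierls estimate given there shows that, from a full lattice, $I_0$ is good at each time $2jt$ with probability at least $1-\delta'$, where $\delta'\to0$ as $\delta\to0$. One more step, with (25) and translation invariance, gives

$$u_2(\infty)\ge(1-\delta')(1-6\delta)(1-2\delta)\,\bar\theta .$$

Since $\delta$ is arbitrary and $J\to0$, we obtain $\liminf\rho(\infty)\ge\bar\theta>0$. The same block argument, without the transfer, gives $\liminf\theta(\infty)\ge\bar\theta$. By (19), both densities are at most $\bar\theta_j+o(1)$ after time $j/\epsilon^2$, and they agree up to $o(1)$ before it. Letting $j\to\infty$ gives (5).

It remains to combine the two cases. Let $q=sq^*(f)$ with $s\neq1$, and choose $s'$ strictly between $s$ and 1. By (2), every sequence $f\to\infty$ has a subsequence along which $q^*/\epsilon$ has a positive finite limit and the speeds $v,v'$ for $sq^*,s'q^*$ are defined.

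If $s<1$, the CV process is inactive at $s'q^*$. Then $v'\le0$ by the second case, and $v<0$ by (21). If $s>1$, it is active at $s'q^*$. Then $v'\ge0$ by the first case, and $v>0$ by (21).

As the sequence was arbitrary, (5) holds. Moreover, for all large $f$ the process (1) is active if $s>1$, and has an integrable pair density if $s<1$. Monotonicity in $q$, together with (8) and the result for $q<0$, gives (4) and the rest of (III). Finally $q_c(f)\to0$, so every $q>0$ is active for large $f$. This completes the proof of (I).

In conclusion, the solvable line $d=c/2$ is exactly the limit of the region in which the symmetric coagulation-production process can be active. Near this line the transition is located by the contact-voter process with death rate $4/f$. In the parametrization of [7], the boundary leaves the origin as $2d-p_c\asymp d^{3/2}$, whereas the pair approximation gives $d^2$. The feedback from solitary particles is suppressed by the factor $\epsilon$ in (23), which puts the picture of [5] on a rigorous footing in this limit.

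The argument does not enter the window $q/q^*\to1$. It therefore neither confirms nor excludes the exponents measured in [7], and continuity of the transition at fixed $f$ remains unproved. It is also open whether (3) holds all the way up to $q_c(f)$. One expects $q^*/\epsilon$ to tend to the threshold of the Brownian net with killing [16], but this was not needed here.

**Table I.** Summary of results.

| Region | Behaviour |
|---|---|
| $q<2/(f+2)$, including all $q\le0$ | $\rho\sim(2\pi dt)^{-1/2}$ |
| $q\le sq^*$, fixed $s<1$, large $f$ | $\rho\sim(2\pi dt)^{-1/2}$ |
| $q\ge sq^*$, fixed $s>1$, large $f$ | active |
| $q=sq^*$, fixed $s\ne1$, $f\to\infty$ | $\rho-\theta\to0$ uniformly in time |
| critical line, $f\to\infty$ | $q_c\sim q^*\asymp f^{-1/2}$ |

---

[1] H. Hinrichsen, Adv. Phys. **49**, 815 (2000).

[2] M. Henkel and H. Hinrichsen, J. Phys. A **37**, R117 (2004).

[3] R. D. Schram and G. T. Barkema, arXiv:1202.4930.

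[4] S.-C. Park, arXiv:1202.6024.

[5] H. Hinrichsen, Physica A **291**, 275 (2001).

[6] M. Henkel and H. Hinrichsen, J. Phys. A **34**, 1561 (2001).

[7] G. Ódor, Phys. Rev. E **63**, 067104 (2001); cond-mat/0012254.

[8] A. Sturm and J. M. Swart, Ann. Appl. Probab. **25**, 1616 (2015).

[9] W. G. Dantas and J. F. Stilck, cond-mat/0503339.

[10] R. Durrett, T. Liggett and Y. Zhang, Electron. J. Probab. **19**, no. 28 (2014).

[11] D. ben-Avraham, M. A. Burschka and C. R. Doering, J. Stat. Phys. **60**, 695 (1990).

[12] A. Sudbury and P. Lloyd, Ann. Probab. **23**, 1816 (1995); J. M. Swart, math/0604335, Sec. 3.

[13] R. Durrett, Ann. Probab. **8**, 890 (1980).

[14] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[15] R. Durrett, *Ten Lectures on Particle Systems*, Lecture Notes in Math. **1608** (Springer, 1995).

[16] C. M. Newman, K. Ravishankar and E. Schertzer, Stoch. Proc. Appl. **125**, 1148 (2015).
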